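\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sE}{\mathcal E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sG}{\mathcal G}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\ep}{\epsilon}
\newcommand{\hY}{\hat Y}
\newcommand{\hV}{\hat V}
\newcommand{\tV}{\tilde V}
\newcommand{\tH}{\tilde H}
\newcommand{\bE}{\bar E}

\title{Self-Organized Critical Loading in Many-Server Networks\\ Via a Double Averaging Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
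\maketitle

\begin{abstract}
We prove a many-server heavy-traffic limit for Markovian service networks under queue-ratio controls with thresholds, when the routing graph has cycles and the service rates depend on both the class and the pool. Such a network can hold itself at critical load. On every graph with a cycle, for generic service rates and suitable thresholds, this happens on an \emph{open set} of arrival rates and staffing levels. The delay probability then has a limit strictly between $0$ and $1$ and the queues are of order $\sqrt n$, without square-root staffing. The scaled queues do not converge to a diffusion. They oscillate on the time scale $n^{-1/4}$, and the energy of the oscillation converges to a Bessel process of dimension $3/2$ with linear drift, whatever the network. The proof uses two nested averaging principles, one for the unscaled queue differences and one for the oscillation. For the symmetric X model we also prove convergence of the stationary distributions to an explicit law, throughout an explicit interval of loads.
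\end{abstract}

\noindent\textbf{Keywords:} many-server queues; averaging principle; skill-based routing; QED regime; state-space collapse; Bessel process.

\section{Introduction.}

In this paper we prove that a many-server network whose routing graph has a cycle can hold itself at critical load, and we identify its heavy-traffic limit when it does. The usual picture of a system with order $n$ servers has three regimes. With spare capacity almost nobody waits. In overload almost everybody waits. In between lies the quality-and-efficiency-driven (QED) regime of Halfin and Whitt \cite{HW81}, where the delay probability has a nondegenerate limit and capacity must match demand to within $O(\sqrt n)$. We show that, in networks with cycles, QED performance can persist over a range of arrival rates of width proportional to $n$, and that it is then governed by a different limit process.

\subsection{The Missing Case.}

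Gurvich and Whitt \cite{GW09} proved state-space collapse (SSC) and a diffusion limit for queue-and-idleness-ratio controls under one of three conditions: the service rates depend only on the class, they depend only on the pool, or the graph is a tree. The smallest network that violates all three is the X model, with two classes and two cross-trained pools. Perry and Whitt \cite{PW09} designed the fixed-queue-ratio-with-thresholds control for it. In \cite{PW13} they proved a fluid limit through an \emph{averaging principle} (AP), and in \cite{PW14} a diffusion refinement. Those results concern an overload in which sharing goes one way, so that the activities in use again form a tree. As noted in \cite{PW13}, the earlier theory does not cover the X model even under normal loads.

The AP itself explains the difficulty. On a tree, conservation of flow determines who serves whom. With a cycle it does not, and the flow around the cycle is set by the steady state of a \emph{fast-time-scale process} (FTSP). There are two FTSP's, one when customers wait and one when agents wait, and they generally produce different flows. The mix of customers in service, and hence the total service capacity, therefore drifts one way when there is a queue and another way when there is idleness. If capacity rises in the first case and falls in the second, the network regulates itself.

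\subsection{Overview.}

Theorem \ref{thMain} gives the limit in this self-regulating case, for an arbitrary network. There are three time scales. The queue differences reach a local steady state in time $1/n$. The total queue swings between order $\sqrt n$ customers and order $\sqrt n$ idle agents in time $n^{-1/4}$. The energy of this oscillation moves in time of order $1$, and converges to a one-dimensional diffusion that depends on the network through only two constants.

Theorem \ref{thGeneric} shows where the regime occurs. It cannot occur under any of the three conditions of \cite{GW09}. For generic service rates on any graph with a cycle, there are thresholds for which it occurs on an open set of loads. Theorem \ref{thX} proves convergence of the stationary distributions for the symmetric X model.

As an example, take two pools of $n$ agents who serve their own class at rate $1$ and the other class at rate $1/2$. An arrival goes to the pool with more idle agents. A free agent prefers his own class unless the other queue is longer by more than $3$. If the two classes each arrive at rate $n\lambda/2$, then the steady-state delay probability has a limit in $(0,1)$ for \emph{every} $\lambda\in(4/3,9/5)$. At $\lambda=3/2$ the limit is $3/7$.

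\subsection{Literature.}

The first averaging step is of the kind introduced by Hunt and Kurtz \cite{HK94} and used in \cite{PW13}. We need it with first-order accuracy, so we use perturbed test functions. The second step is in the spirit of averaging for randomly perturbed Hamiltonian systems \cite[Ch.~8]{FW12}, and uses occupation measures as in Kurtz \cite{K92}. Our Hamiltonian has a kink, and the time spent at the kink contributes to the limit. The deterministic oscillation is that of a second-order relay system \cite{A59}. Coffman, Puhalskii and Reiman \cite{CPR98} obtained a Bessel limit by averaging in a single-server polling model.

Atar, Mandelbaum and Shaikhet \cite{AMS06} discovered that cycles change heavy-traffic behavior. They construct policies that use a cycle to keep the queues empty. Stolyar and Yudovina \cite{SY13} showed that ratio controls can be unstable even on trees, and Perry and Whitt \cite{PW16} found fluid-scale oscillations in an X model. Selen et al.\ \cite{SAKL16} study a single pool in which delayed customers are served more slowly. That feedback has the opposite sign to ours and leads to bistability. To our knowledge, the regime and the limit found here are new.

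\section{Preliminaries.}

\subsection{The Queueing Model.}

The classes $i\in\sI$ and the pools $j\in\sJ$ are the nodes of a finite connected bipartite graph with edge set $\sE$. We write $k\sim l$ for adjacent nodes. In system $n$, class $i$ arrives in a Poisson stream of rate $\lambda^n_i$ and pool $j$ has $m^n_j$ agents. Service on edge $(i,j)$ is nonpreemptive and exponential with rate $\mu_{ij}>0$. Each waiting class-$i$ customer abandons at rate $\theta_i\ge0$. All these primitives are independent.

Let $Q_i$ be the class-$i$ queue length, $I_j$ the number of idle agents in pool $j$, and $Z_{ij}$ the number of class-$i$ customers in service in pool $j$. We put $U_i\equiv Q_i$ and $U_j\equiv I_j$.

\subsection{The Control.}

The control is specified by positive integer ratios $r_k$ and real thresholds $c_{kl}$, $k\sim l$, none depending on $n$. An \emph{item of type $k$} is an arriving customer of class $k$, or an agent of pool $k$ who has just completed a service. The item is paired with a waiting item of a type $l$ that maximizes
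\[
U_l/r_l+c_{kl}\quad\text{over } l\sim k \text{ with } U_l>0 .
\]
Ties are broken uniformly at random. If there is no such $l$, the item waits. This applies the ratio-with-thresholds rule of \cite{PW09} to both queues and idleness, with no restriction on the direction of sharing. The pair $(U,Z)$ is a Markov chain on the states with $U_kU_l=0$ for $k\sim l$.

\subsection{Many-Server Heavy-Traffic Scaling.}

\begin{assumption}[scaling]\label{asScale}
$\lambda^n_i=n\lambda_i+O(\sqrt n)$ and $m^n_j=nm_j+O(\sqrt n)$, with $\lambda_i,m_j>0$.
\end{assumption}

Let $\lambda\equiv\sum_i\lambda_i$ and $\lambda^n\equiv\sum_i\lambda^n_i$. The \emph{excess} $Y$, the completion rates $S_j$ and the \emph{capacity shortfall} $V$ are
\[
Y\equiv\sum_iQ_i-\sum_jI_j,\qquad S_j\equiv\sum_i\mu_{ij}Z_{ij},\qquad V\equiv\lambda^n-\sum_jS_j .
\]
Every transition changes $Y$ by one:
\begin{equation}\label{Yrates}
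Y\to Y+1\ \text{ at rate }\lambda^n,\qquad Y\to Y-1\ \text{ at rate }\lambda^n-V+\theta\cdot Q .
\end{equation}
Let $\sigma\equiv+1$ if $Y\ge1$ and $\sigma\equiv-1$ otherwise. With $x_k\equiv U_k/r_k$, the \emph{imbalance} is
\[
\Delta\equiv\max_{i,i'\in\sI}(x_i-x_{i'})+\max_{j,j'\in\sJ}(x_j-x_{j'}).
\]

\subsection{Conventions About Notation.}

For $w\in\RR^{\sE}$ we write $\mu w\equiv(\mu_{ij}w_{ij})$ and $\mu\cdot w\equiv\sum\mu_{ij}w_{ij}$. The \emph{marginals} of $w$ are its sums over the edges at each node. A \emph{circulation} is a vector with zero marginals. We put $r_\sI\equiv\sum_ir_i$ and $r_\sJ\equiv\sum_jr_j$. Positive constants $c$ and $C$ may change from line to line but do not depend on $n$ or on the state. The symbol $\Ra$ denotes convergence in distribution, and $\mathcal D$ is the Skorohod space on $[0,\infty)$. We often omit the index $n$.

\section{Representation of the Limit.}

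\subsection{The Two Fast-Time-Scale Processes.}

Let items of type $k$ appear at constant rates $\rho_k>0$. The FTSP with sign $+$ describes the queues when all of them are long. Its state is $Q\in\ZZ^{\sI}$ modulo integer multiples of $(r_i)_{i\in\sI}$. An item of class $i$ adds one to $Q_i$. An item of pool $j$ subtracts one from a $Q_i$ that maximizes $Q_i/r_i+c_{ji}$ over $i\sim j$. The FTSP with sign $-$ describes the idle agents and is defined by exchanging classes and pools. Both chains are irreducible, because additions alone connect all states.

Let $\sG^\pm_\rho$ be the generators, and let $f^\pm_\rho(u)\in\RR^{\sE}$ be the vector of pairing rates in state $u$. Both are linear in $\rho$. Call $\rho$ \emph{balanced} if it is the vector of marginals of a strictly positive vector in $\RR^{\sE}$. The next lemma is proved in \S\ref{secSSC}.

\begin{lemma}[the FTSP's]\label{lmFTSP}
Let $\rho^*$ be balanced. For $\rho$ near $\rho^*$ both FTSP's are positive recurrent, and $\Delta$ has all stationary moments. The stationary means $a^\pm(\rho)$ of $f^\pm_\rho$ are strictly positive and differentiable at $\rho^*$, and $a^\pm(\rho^*)$ have marginals $\rho^*$. There are functions $\chi^\pm(\rho,u)$, affine in $\rho$ with coefficients of polynomial growth in $\Delta$, and $q<\infty$, such that
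\begin{equation}\label{poisson}
f^\pm_\rho+\sG^\pm_\rho\chi^\pm(\rho,\cdot)=a^\pm(\rho^*)+Da^\pm(\rho^*)(\rho-\rho^*)+O\big(|\rho-\rho^*|^2(1+\Delta)^q\big).
\end{equation}
\end{lemma}

\subsection{Two Main Assumptions.}

For $z\in\RR^{\sE}$ let $\rho(z)$ have components $\lambda_i$ and $\sum_i\mu_{ij}z_{ij}$. The averaged drifts of $Z/n$ with a queue and with idleness are
\[
F^\pm(z)\equiv a^\pm(\rho(z))-\mu z .
\]

\begin{assumption}[self-regulation]\label{asReg}
There are a strictly positive $z^*\in\RR^{\sE}$ and $\alpha\in(0,1)$ such that
\begin{enumerate}
\item[(1)] $\sum_iz^*_{ij}=m_j$ for all $j$, and $\sum_j\mu_{ij}z^*_{ij}=\lambda_i$ for all $i$;
\item[(2)] $\alpha F^+(z^*)+(1-\alpha)F^-(z^*)=0$;
\item[(3)] $\mu\cdot F^+(z^*)>0$.
\end{enumerate}
\end{assumption}

Condition (1) says that the allocation $z^*$ is critically loaded. It makes $\rho^*\equiv\rho(z^*)$ balanced, so that $F^\pm$ are defined near $z^*$. Condition (2) says that $z^*$ is maintained if there is a queue a fraction $\alpha$ of the time. Condition (3) says that capacity grows while there is a queue. Define
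\begin{gather*}
b^+\equiv\mu\cdot F^+(z^*),\qquad b^-\equiv-\mu\cdot F^-(z^*),\qquad \xi\equiv F^+(z^*)/b^+=-F^-(z^*)/b^-,\\
L^\pm\equiv DF^\pm(z^*),\qquad \gamma^\pm\equiv-\mu\cdot L^\pm\xi,\qquad \bar\theta\equiv\sum_i\theta_ir_i/r_\sI .
\end{gather*}
Then $b^\pm>0$, $\mu\cdot\xi=1$ and $\alpha=b^-/(b^++b^-)$. The limit depends on the constants
\begin{equation}\label{const}
\beta\equiv b^+b^-,\qquad \kappa\equiv\tfrac23\big(\alpha\gamma^++(1-\alpha)\gamma^-+\alpha\bar\theta\big).
\end{equation}
The scaled processes are
\[
\hY^n\equiv\frac{Y^n}{\sqrt n},\qquad \hV^n\equiv\frac{V^n}{n^{3/4}},\qquad H^n\equiv\tfrac12(\hV^n)^2+b^\sigma|\hY^n| .
\]
We call $H^n$ the \emph{energy}. Let $\Xi^n\equiv Z^n-nz^*+\xi V^n$ be the displacement of $Z^n$ transverse to $\xi$.

\begin{assumption}[initial conditions]\label{asInit}
$H^n(0)\Ra H(0)$, and the sequences $\Delta^n(0)$ and $\Xi^n(0)/\sqrt n$ are stochastically bounded.
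\end{assumption}

This holds with $H(0)=0$ if $U^n(0)=0$ and $Z^n(0)=nz^*+O(\sqrt n)$.

\subsection{The Oscillation.}

The following description motivates the scaling and is not used in the proofs. To leading order $\dot Y=V$ and $\dot V=-n\sigma b^\sigma$. On the time scale $n^{-1/4}$, therefore, $(\hY,\hV)$ moves like a particle in the potential well $b^\sigma|y|$, along a closed orbit of constant energy $h$. The fraction of time spent in each part of the orbit is given by the law $\Pi_h$ of
\begin{equation}\label{orbit}
(y,v,\sigma)=\Big(\sigma h(1-\omega^2)/b^\sigma,\ \sqrt{2h}\,\omega,\ \sigma\Big),
\end{equation}
where $\omega$ is uniform on $[-1,1]$ and $\sigma$ is an independent sign with $P(\sigma=+1)=\alpha$.

\section{Main Results.}

\subsection{The Heavy-Traffic Limit.}

\begin{theorem}[limit via the double averaging principle]\label{thMain}
Under Assumptions \ref{asScale}--\ref{asInit}, $H^n\Ra H$ in $\mathcal D$, where $X\equiv H^2$ is the nonnegative solution of
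\begin{equation}\label{CIR}
dX=(3\lambda\beta-2\kappa X)\,dt+\sqrt{8\lambda\beta X}\,dW
\end{equation}
and $W$ is a standard Brownian motion. Jointly with this convergence, for each $t$ and each bounded continuous $f$ on $\RR^2\times\{\pm1\}$,
\begin{equation}\label{AP}
\int_0^tf(\hY^n(s),\hV^n(s),\sigma^n(s))\,ds\ \Ra\ \int_0^t\Pi_{H(s)}(f)\,ds .
\end{equation}
\end{theorem}

Thus $H/\sqrt{2\lambda\beta}$ is a Bessel process of dimension $3/2$ with the additional drift $-\kappa x$. The $O(\sqrt n)$ terms in Assumption \ref{asScale}, which determine performance in the usual QED regime, do not appear.

\begin{coro}[performance]\label{corPerf}
Under the same assumptions, on every interval $[0,T]$:
\begin{enumerate}
\item[(i)] $Z^n/n\Ra z^*$, and both $Q^n_i-r_i(Y^n)^+/r_\sI$ and $I^n_j-r_j(Y^n)^-/r_\sJ$ are $O_P(\log^2n)$, uniformly in time;
\item[(ii)] for each class, the fraction of arrivals that must wait converges in probability to $\alpha$;
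\item[(iii)] the sequence $\hY^n$ is stochastically bounded but is not tight in $\mathcal D$.
\end{enumerate}
\end{coro}

\subsection{Where the Regime Occurs.}

Call the rates \emph{additive} if $\mu_{ij}=u_i+u'_j$ on $\sE$ for some real vectors $u,u'$. Class-dependent rates, pool-dependent rates and all rates on a tree are additive. For a cycle of the graph, let $w$ be the circulation that alternates between $+1$ and $-1$ along it. Call the cycle \emph{nondegenerate} if $\sum w_{ij}\mu_{ij}\ne0$ and $\sum w_{ij}\log\mu_{ij}\ne0$. For almost all service rates, every cycle is nondegenerate.

\begin{theorem}[an open set of loads]\label{thGeneric}
(a) If the rates are additive, Assumption \ref{asReg} never holds.

(b) If the graph has a nondegenerate cycle, then for any ratios there are thresholds for which the set of $((\lambda_i),(m_j))$ satisfying Assumption \ref{asReg} has nonempty interior.
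\end{theorem}

\subsection{The Steady State of the X Model.}\label{secXstate}

Consider the X model without abandonment, with $\lambda^n_1=\lambda^n_2=n\lambda/2$, $m^n_1=m^n_2=n$ and
\[
\mu_{11}=\mu_{22}=\nu_1,\qquad \mu_{12}=\mu_{21}=\nu_2,\qquad \nu_2<\nu_1<3\nu_2 .
\]
All ratios equal $1$. An arrival goes to the pool with more idle agents. A free agent serves his own class unless its queue is empty or the other queue is longer by more than $d$, where $d\ge0$ is an integer. In terms of thresholds, an agent gives $d+\frac12$ to his own class, and all other thresholds are $0$. Define $p$ and $x$ by
\[
p\equiv\frac1{2d+3},\qquad \lambda\Big(\frac{1-x}{\nu_1}+\frac{x}{\nu_2}\Big)=2 .
\]
Here $x$ is the fraction of customers served by the other pool that makes the load exactly critical.

\begin{theorem}[stationary distributions]\label{thX}
Let $\lambda$ lie in the open interval defined by $p<x<1/2$. Then Assumption \ref{asReg} holds, with
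\begin{gather*}
\alpha=\frac{1/2-x}{1/2-p},\qquad b^+=\lambda(\nu_1-\nu_2)(x-p),\qquad b^-=\lambda(\nu_1-\nu_2)(1/2-x),\\
\gamma^+=\nu_2+(\nu_1-\nu_2)\,p\,(p+1/2),\qquad \gamma^-=\nu_1+\nu_2 .
\end{gather*}
For all large $n$ the chain has a unique stationary distribution. Under it, $(\hY^n,\hV^n,\sigma^n)$ converges in distribution to the vector \eqref{orbit}, where $h^2$ is independent of $(\omega,\sigma)$ and has the gamma distribution with shape $3/4$ and scale $2\lambda\beta/\kappa$. The steady-state delay probability converges to $\alpha$.
\end{theorem}

Since this gamma law is the stationary law of \eqref{CIR}, the limits $n\to\infty$ and $t\to\infty$ can be interchanged for the energy.

\begin{remark}[optimality]
We do not claim that the control is optimal. In Theorem \ref{thX}, forbidding all sharing would leave both pools underloaded. The point is that a standard control is driven to critical load and stays there.
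\end{remark}

\subsection{Overview of the Proofs.}

In \S\ref{secFirst} we prove SSC and average over the FTSP's. In \S\ref{secSecond} we average over the oscillation, evaluate the time spent at $Y=0$, and complete the proofs of Theorem \ref{thMain} and Corollary \ref{corPerf}. Theorems \ref{thGeneric} and \ref{thX} are proved in \S\ref{secRest}.

\section{State-Space Collapse and the First Averaging Step.}\label{secFirst}

\subsection{A Lyapunov Function for the Imbalance.}\label{secSSC}

We modify the quadratic function used for match-the-longest policies \cite{BGM13}. Let $R\equiv r_\sI$ if $Y\ge0$ and $R\equiv r_\sJ$ otherwise, and put
\[
\Phi(U)\equiv\sum_kU_k^2/r_k-Y^2/R,\qquad \Upsilon\equiv\sqrt{1+\Phi}.
\]

\begin{lemma}[drift of the imbalance]\label{lmPhi}
We have $c\Delta^2\le\Phi\le C\Delta^2$ and
\begin{equation}\label{SSC}
Q_i=r_iY^+/r_\sI+O(\Delta),\qquad I_j=r_jY^-/r_\sJ+O(\Delta).
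\end{equation}
Each transition changes $\Phi$ by $O(1+\Delta)$. If items appear at rates $\rho$ close to a balanced $\rho^*$, their contribution to the drift of $\Phi$ is at most $C-c\Delta$.
\end{lemma}

\begin{proof}
Suppose $Y\ge0$; the other case is symmetric. Some pool has no idle agent, since otherwise all queues would be empty and $Y<0$. This gives \eqref{SSC}. If a queue and an idle agent are both present, then some $Q_i$ and some $I_j$ vanish, so that $U=O(\Delta)$. Now write
\[
\Phi=\Big(\sum_i\frac{Q_i^2}{r_i}-\frac{(\sum_iQ_i)^2}{R}\Big)+\sum_j\frac{I_j^2}{r_j}+\frac{(\sum_iQ_i)^2-Y^2}{R}.
\]
The first two terms are comparable to the squares of the two parts of $\Delta$. The third is nonnegative and $O(\Delta^2)$. Hence $\Phi$ is comparable to $\Delta^2$.

Let $e_k=1$ for classes and $e_k=-1$ for pools, and let $M_k\equiv\max_{l\sim k}x_l$. The gradient of $\Phi$ is Lipschitz, with components $2(x_k-e_kY/R)$. An item of type $k$ either waits, in which case $M_k=0$, or is paired with a type $l$ having $x_l=M_k+O(1)$, in which case $x_k=0$. Either way $\Phi$ changes by
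\[
2w_k+O(1),\qquad w_k\equiv x_k-M_k-e_kY/R .
\]
By \eqref{SSC}, $w_k=O(\Delta)$. An abandonment also changes $\Phi$ by $O(1+\Delta)$. This follows from \eqref{SSC} if $Y\ge0$, and from $U=O(\Delta)$ if $Y<0$.

Let $a>0$ have marginals $\rho^*$. Since $\sum_ke_k\rho^*_k=0$,
\[
\sum_k\rho^*_kw_k=\sum_k\sum_{l\sim k}a_{kl}(x_l-M_k)\le-c\Delta ,
\]
where the inequality holds because the graph is connected. Replacing $\rho^*$ by $\rho$ adds $O(|\rho-\rho^*|\Delta)$.
\end{proof}

It follows that $\Upsilon$ has bounded jumps and, by concavity of the square root, drift at most $-c$ when $\Delta$ is large.

\begin{proof}[Proof of Lemma \ref{lmFTSP}]
We treat the sign $+$ and omit it. Represent a state by a vector with all $Q_i\ge2$ and $I=0$. Then Lemma \ref{lmPhi} applies, and $\Phi$ does not depend on the representative. The sublevel sets of $\Phi$ are finite, and
\[
\sG_\rho\Upsilon^{q+1}\le C_q-c_q\Upsilon^q\qquad\text{for all }q\ge1,
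\]
uniformly for $\rho$ near $\rho^*$. This gives positive recurrence and uniformly bounded moments under the stationary laws $\pi_\rho$. It also shows that, for $\phi$ of polynomial growth, Poisson's equation $\sG_{\rho^*}\chi=\pi_{\rho^*}(\phi)-\phi$ has a solution of polynomial growth, namely the expected integral of $\phi-\pi_{\rho^*}(\phi)$ up to the hitting time of a fixed state; see \cite{GM96}.

Write $\sG_\rho=\sum_k\rho_k\sG^{(k)}$ and $f_\rho=\sum_k\rho_kf^{(k)}$. Let $\chi_0$ solve Poisson's equation for $\phi=f_{\rho^*}$, and let $\chi_k$ solve it for $\phi_k\equiv f^{(k)}+\sG^{(k)}\chi_0$. With $\delta\equiv\rho-\rho^*$ and $\chi\equiv\chi_0+\sum_k\delta_k\chi_k$,
\[
f_\rho+\sG_\rho\chi=a(\rho^*)+\sum_k\delta_k\,\pi_{\rho^*}(\phi_k)+\sum_{k,l}\delta_k\delta_l\,\sG^{(l)}\chi_k .
\]
Integrating against $\pi_\rho$ shows that $a$ is differentiable at $\rho^*$, with partial derivatives $\pi_{\rho^*}(\phi_k)$. This proves \eqref{poisson}.

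Each edge is used in some state, so $a>0$. The pool marginals of $a(\rho^*)$ equal $\rho^*_j$ by definition. The differences $x_i-x_{i'}$ have zero stationary drift, so $(\rho^*_i-\sum_ja_{ij}(\rho^*))/r_i$ does not depend on $i$. The numerators sum to zero, and hence they vanish.
\end{proof}

\subsection{Averaging over the FTSP's.}

For the rest of \S\ref{secFirst} and in \S\ref{secSecond}, Assumptions \ref{asScale}--\ref{asInit} are in force. By passing to subsequences and using the Skorohod representation and the Markov property, we may take the initial states to be deterministic, with $H^n(0)\to H(0)$ and with $\Delta^n(0)$ and $\Xi^n(0)/\sqrt n$ bounded.

Fix $T$ and $K>\sup_nH^n(0)$, and put
\[
\ep\equiv n^{-1/4},\qquad \Lambda\equiv n^{1/100},\qquad 1_\Lambda\equiv1_{\{|Y|\le\Lambda\}},
\]
\[
\tau\equiv T\wedge\inf\{t:\ H^n>K\ \text{ or }\ |\Xi|>n^{2/3}\ \text{ or }\ \Delta>\log^2n\}.
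\]
All estimates are for times before $\tau$ and for large $n$. Constants may depend on $K$ and $T$ unless we say otherwise. We have $Y=O(\sqrt n)$, $V=O(n^{3/4})$ and $Z-nz^*=\Xi-\xi V=O(n^{3/4})$. Hence the vector $\rho^n$ with components $\lambda^n_i/n$ and $S_j/n$ equals $\rho^*+O(\ep)$. Abandonments occur at rate $O(\sqrt n)$, and the total transition rate is $2\lambda n+O(n^{3/4})$.

Let $\sA$ be the generator of system $n$. Let $\chi$ denote $\chi^+(\rho^n,Q)$ if $\sigma=+1$ and $\chi^-(\rho^n,I)$ otherwise. Before and after each transition, $|\chi|$ is at most a power of $\log n$, and so at most $\Lambda$.

\begin{lemma}[averaged dynamics]\label{lmAvg}
\[
\sA(Z+\chi)=n\sigma b^\sigma\xi+L^\sigma(Z-nz^*)+O(\Lambda\sqrt n)+O(\Lambda n)1_\Lambda .
\]
\end{lemma}

\begin{proof}
If $|Y|\le\Lambda$, every term is $O(\Lambda n)$. If $|Y|>\Lambda$, then by \eqref{SSC} either all $Q_i$ or all $I_j$ are at least $2$, and $\sigma$ does not change at the next transition. Apart from abandonments, $U$ then moves as the FTSP with rates $n\rho^n$, and $\sA Z=nf^\sigma_{\rho^n}-\mu Z$. Abandonments contribute $O(\Lambda\sqrt n)$ to $\sA\chi$. Each transition changes $\rho^n$ by $O(1/n)$, which contributes $O(\Lambda)$. Now apply \eqref{poisson} with $|\rho^n-\rho^*|^2=O(n^{-1/2})$, and use $F^\sigma(z^*)=\sigma b^\sigma\xi$.
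\end{proof}

Define the corrected quantities
\[
\tV\equiv V-\mu\cdot\chi,\qquad \tilde\Xi\equiv\Xi+\chi-(\mu\cdot\chi)\xi,\qquad \tH\equiv\frac{\tV^2}{2n^{3/2}}+\frac{b^\sigma|Y|}{\sqrt n}.
\]
The jumps of $\tV$ and $\tilde\Xi$ are $O(\Lambda)$, and $\tH=H^n+O(\Lambda\ep^3)$. By Lemma \ref{lmAvg}, for some constant vectors $\eta^\pm$,
\begin{align}
\sA\tV&=-n\sigma b^\sigma-\gamma^\sigma V+O(n^{2/3})+O(\Lambda n)1_\Lambda,\label{AV}\\
\sA\tilde\Xi&=\eta^\sigma V+O(|\Xi|+\Lambda\sqrt n)+O(\Lambda n)1_\Lambda .\label{AXi}
\end{align}
From \eqref{Yrates} we have the exact identities
\begin{equation}\label{tanaka}
\sA Y=V-\theta\cdot Q,\qquad \sA(Y-l)^+=(V-\theta\cdot Q)1_{\{Y>l\}}+\lambda^n1_{\{Y=l\}},\quad l\in\ZZ .
\end{equation}
Now use $b^\sigma|Y|=(b^++b^-)Y^+-b^-Y$ and $\sA\tV^2=2\tV\sA\tV+O(\Lambda^2n)$. In $\sA\tH$ the two large terms $-\sigma b^\sigma\tV/\sqrt n$ and $\sigma b^\sigma V/\sqrt n$ cancel up to $O(\Lambda/\sqrt n)$. By \eqref{SSC}, $\theta\cdot Q=\bar\theta Y^++O(\Lambda)$. Therefore
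\begin{equation}\label{AH}
\sA\tH=-\gamma^\sigma\hV^2-\bar\theta b^+\hY^++(b^++b^-)\frac{\lambda^n}{\sqrt n}1_{\{Y=0\}}+O(n^{-1/12})+O(\Lambda n^{1/4})1_\Lambda .
\end{equation}

\begin{lemma}[time spent near zero]\label{lmOcc}
For $|l|\le\Lambda$, $\ p_l\equiv E\int_0^\tau1_{\{Y=l\}}\,ds\le C/\sqrt n$.
\end{lemma}

\begin{proof}
Let $\bar p\equiv\max_{|l|\le\Lambda}p_l$. Dynkin's formula for $\tH$ and \eqref{AH} give
\[
\sqrt n\,p_0\le C+C\Lambda^2n^{1/4}\bar p .
\]
The function $(Y-l)^+-Y^+$ is bounded by $\Lambda$, so \eqref{tanaka} gives
\[
\lambda^np_l\le\lambda^np_0+C\Lambda+C\Lambda n^{3/4}\bar p .
\]
Hence $\bar p\le Cn^{-1/2}+C\Lambda^2n^{-1/4}\bar p$, and $\Lambda^2n^{-1/4}\to0$.
\end{proof}

\begin{lemma}[only the energy can cause an exit]\label{lmExit}
$P(\Delta(\tau)>\log^2n)\to0$ and $P(|\Xi(\tau)|>n^{2/3})\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lmPhi}, and since abandonments have rate $o(n)$, we have $\sA\Upsilon\le-cn$ when $\Delta$ is large. So $\sA e^{\delta\Upsilon}\le Cn$ for small $\delta>0$. Thus $Ee^{\delta\Upsilon(\tau)}\le Cn$, which gives the first claim.

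The martingales associated with $Y$ and $Y^+$ are $O_P(\sqrt n)$. By \eqref{tanaka} and Lemma \ref{lmOcc}, the integrals $\int_0^tV\,ds$ and $\int_0^tV1_{\{Y>0\}}\,ds$ are therefore $O_P(\sqrt n)$, uniformly in $t\le\tau$. The same then holds for $\int_0^t\eta^\sigma V\,ds$. The last term of \eqref{AXi} integrates to $O_P(\Lambda^2\sqrt n)$, and the martingale associated with $\tilde\Xi$ is $O_P(\Lambda\sqrt n)$. Gronwall's inequality gives $\sup_{t\le\tau}|\Xi|=O_P(\Lambda^2\sqrt n)=o_P(n^{2/3})$.
\end{proof}

\section{Completing the Proof of Theorem \ref{thMain}: The Second Averaging Step.}\label{secSecond}

Call a process $\phi$ \emph{negligible} if $E\int_0^\tau|\phi|\,ds\to0$. By Lemma \ref{lmOcc}, terms of the form $O(\Lambda n^{1/4})1_\Lambda$ and $o(\sqrt n)1_{\{Y=0\}}$ are negligible. Write $A\approx B$ if $E\sup_{t\le\tau}|A(t)-B(t)|\to0$. Let $\tilde v\equiv\tV/n^{3/4}=\hV+O(\Lambda\ep^3)$.

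\subsection{Averaging over the Orbit.}

\begin{lemma}[invariance]\label{lmInv}
For $f\in C^2(\RR^2)$,
\begin{equation}\label{inv}
\int_0^t\big(\hV\,\partial_yf-\sigma b^\sigma\partial_vf\big)(\hY,\hV)\,ds\approx0 .
\end{equation}
Moreover, $\limsup_nE\int_0^\tau\hV^21_{\{|\hY|\le\delta\}}\,ds\le C\delta$ for all $\delta>0$.
\end{lemma}

\begin{proof}
The jumps of $(\hY,\tilde v)$ are $O(n^{-1/2})$. By Taylor's formula, \eqref{AV} and \eqref{tanaka}, the generator applied to $\ep f(\hY,\tilde v)$ equals the integrand in \eqref{inv} plus a negligible term. The function itself is $O(\ep)$, and its martingale has quadratic variation $O(\ep^2)$. This proves \eqref{inv}. For the second claim take $f(y,v)=v\arctan(y/\delta)$.
\end{proof}

\subsection{The Time Spent at the Kink.}

The term with $1_{\{Y=0\}}$ in \eqref{AH} is of order one on average. It cannot be read off from \eqref{inv}, because it concerns a single lattice point. We evaluate it using the probability of hitting $0$ when $V$ is frozen. For $V\le\lambda^n$ let
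\begin{equation}\label{psi}
\psi(Y,V)\equiv\begin{cases}\zeta^{|Y|},&YV>0,\\1,&YV\le0,\end{cases}
\qquad
\zeta\equiv\begin{cases}1-V/\lambda^n,&V>0,\\ \lambda^n/(\lambda^n-V),&V<0.\end{cases}
\end{equation}
Direct substitution shows that
\begin{equation}\label{harm}
\lambda^n\big[\psi(Y+1,V)-\psi(Y,V)\big]+(\lambda^n-V)\big[\psi(Y-1,V)-\psi(Y,V)\big]=-|V|\,1_{\{Y=0\}} .
\end{equation}

\begin{lemma}[time at the kink]\label{lmKink}
If $G\in C^2([0,\infty))$ vanishes on $[0,\delta]$ for some $\delta>0$, then
\[
\sqrt n\int_0^t|\hV|\,G(|\hV|)1_{\{Y=0\}}\,ds\approx\int_0^tb^\sigma G'(|\hV|)1_{\{\sigma\hV<0\}}\,ds .
\]
\end{lemma}

\begin{proof}
Let $g(v)\equiv G(|v|)$, and consider the test function $\ep\,\psi(Y,V)\,g(\tilde v)$. If $|\hV|<\delta/2$, it vanishes before and after the next transition. So let $|\hV|\ge\delta/2$.

Then $c\ep\le1-\zeta\le C\ep$. Put $J\equiv e^{-c'|\hY|/\ep}=e^{-c'\ep|Y|}$, with $c'>0$ small. We have $\psi=1_{\{\sigma\hV<0\}}+O(J)$. A unit change in $Y$ changes $\psi$ by $O(\ep J)$. A bounded change in $V$ changes it by $O(|Y|\zeta^{|Y|}/n)=O(\ep^3J)$. Abandonments have rate $O(\ep^{-2})$ and the total rate is $O(\ep^{-4})$, so \eqref{harm} gives
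\[
\sA\psi=-|V|1_{\{Y=0\}}+O(J/\ep).
\]
By \eqref{AV}, $\ep\sA g(\tilde v)=-\sigma b^\sigma g'(\hV)$ plus a negligible term. The cross term in the product rule is $O(\ep\cdot\ep^{-4}\cdot\ep\cdot\Lambda\ep^3)=O(\Lambda\ep)$. Hence, up to negligible terms,
\[
\sA(\ep\psi g)=-\sqrt n\,|\hV|G(|\hV|)1_{\{Y=0\}}+b^\sigma G'(|\hV|)1_{\{\sigma\hV<0\}}+O(J)1_{\{|\hV|\ge\delta/2\}} .
\]
The last term is negligible too, by the second part of Lemma \ref{lmInv} and the bound $J\le1_{\{|\hY|\le\delta'\}}+e^{-c'\delta'/\ep}$, valid for every $\delta'>0$. The quadratic variation of the martingale grows at rate $O(J^2)1_{\{|\hV|\ge\delta/2\}}+o(1)$, so the martingale is $\approx0$. Finally, the test function is $O(\ep)$.
\end{proof}

Choose $G_\delta\in C^2$ with $G_\delta=0$ on $[0,\delta]$, $G_\delta(u)=u$ for $u\ge3\delta$, $0\le G_\delta(u)\le u$ and $0\le G_\delta'\le2$. Put
\[
N^n(t)\equiv\sqrt n\int_0^t\hV^21_{\{Y=0\}}\,ds,\qquad N^n_\delta(t)\equiv\int_0^tb^\sigma G'_\delta(|\hV|)1_{\{\sigma\hV<0\}}\,ds .
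\]
By Lemmas \ref{lmOcc} and \ref{lmKink},
\begin{equation}\label{Napprox}
\limsup_nE\sup_{t\le\tau}|N^n(t)-N^n_\delta(t)|\le C\delta^2 .
\end{equation}
The processes $N^n_\delta$ are Lipschitz, with a constant that does not depend on $n$, $\delta$ or $K$.

\subsection{Proof of Theorem \ref{thMain}.}

\emph{Step One: the equation for the squared energy.} The jumps of $\tH$ are $O(n^{-1/2})$, and they equal $\pm b^\sigma/\sqrt n+O(\Lambda\ep^3)$ when $|Y|\ge2$. So the quadratic variation of $\tH$ grows at rate $2\lambda(b^\sigma)^2$ plus a negligible term. At $Y=0$ we have $2\tH=\hV^2+o(1)$. Dynkin's formula for $\tH^2$ and \eqref{AH} give
\begin{align}
H^n(t)^2\approx H^n(0)^2&+\int_0^t\Big[2\lambda(b^\sigma)^2-2H^n\big(\gamma^\sigma\hV^2+\bar\theta b^+\hY^+\big)\Big]ds\nonumber\\
&+\lambda(b^++b^-)N^n(t)+M^n(t).\label{H2}
\end{align}
Here $M^n$ is a martingale with jumps $O(n^{-1/2})$ and
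\begin{equation}\label{QV}
\langle M^n\rangle(t)\approx\int_0^t8\lambda(b^\sigma)^2(H^n)^2\,ds .
\end{equation}

\emph{Step Two: tightness.} The integrand in \eqref{H2} is at most $C(1+(H^n)^2)$, with $C$ independent of $K$. Letting $\delta\to0$ in \eqref{Napprox} shows that $\limsup_nEN^n(\tau)$ is also bounded independently of $K$. Gronwall's inequality gives $\limsup_nEH^n(\tau)^2\le C_1$, with $C_1$ independent of $K$. With Lemma \ref{lmExit},
\begin{equation}\label{noexit}
\limsup_nP(\tau<T)\le C_1/K^2 .
\end{equation}
We may therefore let $K$ grow slowly with $n$, so that $P(\tau=T)\to1$ and \eqref{inv}, \eqref{H2} and \eqref{QV} hold on $[0,T]$ with errors that vanish in probability. By \eqref{Napprox}--\eqref{noexit}, the sequence $(H^n,N^n,M^n)$ is tight on $[0,T]$ with continuous limits. The occupation measures of $(s,\hY^n(s),\hV^n(s),\sigma^n(s))$ are tight as well. Consider a joint limit $(H,N,M,\,ds\,P_s)$ along a subsequence.

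\emph{Step Three: the occupation measure.} Almost surely, for almost every $s$, the probability measure $P_s$ is supported by the two arcs
\[
y=\sigma(h-v^2/2)/b^\sigma,\qquad |v|\le\bar v\equiv\sqrt{2h},\qquad \sigma=\pm1,
\]
where $h\equiv H(s)$. By \eqref{inv}, it also satisfies $P_s(v\,\partial_yf-\sigma b^\sigma\partial_vf)=0$ for all polynomials $f$. Let $P^\pm$ be the images under $v$ of its restrictions to the two arcs. Taking $f=v$ shows that their masses are $\alpha$ and $1-\alpha$. If $h=0$, this already gives $P_s=\Pi_0$.

Let $h>0$, and let $f^\sigma(v)$ be the restriction of $f$ to arc $\sigma$. On that arc $v\,\partial_yf-\sigma b^\sigma\partial_vf=-\sigma b^\sigma(f^\sigma)'$. The functions $f=f_0(v)+yf_1(v)$ produce all pairs of polynomials $(f^+,f^-)$ that agree at $\pm\bar v$. Hence
\[
b^+P^+(g^+)=b^-P^-(g^-)
\]
whenever the polynomials $g^\pm$ have equal integrals over $[-\bar v,\bar v]$. Taking one of them constant shows that $P^+$ and $P^-$ are both uniform. Thus $P_s=\Pi_{H(s)}$, which is \eqref{AP} along the subsequence.

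\emph{Step Four: the limit equation.} From \eqref{orbit} and \eqref{const},
\[
\Pi_h\big((b^\sigma)^2\big)=\beta,\qquad \Pi_h\big(\gamma^\sigma v^2+\bar\theta b^+y^+\big)=\kappa h,
\]
\[
\Pi_h\big(b^\sigma G'_\delta(|v|)1_{\{\sigma v<0\}}\big)=\frac{\beta}{b^++b^-}\,\frac{G_\delta(\bar v)}{\bar v},
\]
where the last ratio is $0$ if $h=0$. All three integrands are continuous. Letting $\delta\to0$ and using \eqref{Napprox} and \eqref{noexit} gives $(b^++b^-)N(t)=\beta\int_0^t1_{\{H>0\}}\,ds$.

A limit of local martingales with bounded jumps is a local martingale \cite[IX.1.17]{JS03}. Apply this to $M^n$ and, after localization, to $(M^n)^2-\langle M^n\rangle$. We find that $X=H^2$ satisfies
\[
dX=\big(2\lambda\beta+\lambda\beta1_{\{X>0\}}-2\kappa X\big)dt+dM,\qquad d\langle M\rangle=8\lambda\beta X\,dt,
\]
with $M$ a continuous local martingale.

It remains to remove the indicator. Apply It\^o's formula to $\delta(1-e^{-X/\delta})$. Its drift is
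\[
e^{-X/\delta}\big(2\lambda\beta+\lambda\beta1_{\{X>0\}}-2\kappa X-4\lambda\beta X/\delta\big),
\]
which converges boundedly to $2\lambda\beta1_{\{X=0\}}$ as $\delta\to0$. The function itself is at most $\delta$. So $E\int_0^T1_{\{X=0\}}\,ds=0$, and $X$ solves \eqref{CIR}. That equation has a unique law, by the Yamada--Watanabe theorem. Hence the whole sequence converges. \qed

\begin{proof}[Proof of Corollary \ref{corPerf}]
Part (i) and the stochastic boundedness in (iii) follow from \eqref{SSC} and \eqref{noexit}. When $|Y|>\Lambda$, an arrival waits if and only if $\sigma=+1$. By Lemma \ref{lmOcc} and \eqref{AP}, the time in $[0,T]$ during which a class-$i$ arrival would wait converges to $\alpha T$. Since the compensated arrival process has quadratic variation $O(n)$, this gives (ii). If $\hY^n$ were tight, its limits would be continuous, and $\Pi_{H(s)}$ would have a degenerate $y$-marginal for almost all $s$. But $H(s)>0$ for almost all $s$.
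\end{proof}

\section{Remaining Proofs.}\label{secRest}

\subsection{Proof of Theorem \ref{thGeneric}.}

(a) By Lemma \ref{lmFTSP}, $F^+(z^*)$ is a circulation. Additive rates are orthogonal to all circulations, so condition (3) fails.

(b) Let $w$ be the circulation of the nondegenerate cycle, with its sign chosen so that $\mu\cdot w>0$. Let $\sE'$ be a connected spanning subgraph whose only cycle is this one. Then $|\sE'|=|\sI|+|\sJ|$. Consider the linear map
\[
\mathcal T:\ z\in\RR^{\sE'}\mapsto\Big(\big(\textstyle\sum_j\mu_{ij}z_{ij}\big)_i,\ \big(\sum_iz_{ij}\big)_j\Big).
\]
It is a bijection. Indeed, removing leaves shows that a vector in its kernel is supported on the cycle, and then $\sum w_{ij}\log\mu_{ij}\ne0$ forces it to vanish.

Fix a closed ball $\mathcal B$ of strictly positive vectors in $\RR^{\sE'}$. For $z\in\mathcal B$, let $\varrho(z)$ be the marginals of $\mu z$, and let $\mathcal P(z)$ be the set of nonnegative vectors on $\sE$ with these marginals. Adding small circulations through the edges outside $\sE'$ shows that $\varrho(z)$ is balanced. The elements of $\mathcal P(z)$ supported on $\sE'$ form a segment with endpoints
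\[
\bar a^\pm(z)=\mu z+t^\pm(z)w,\qquad t^-(z)<0<t^+(z),
\]
where $t^\pm$ are continuous. Thus $\mu z=\alpha(z)\bar a^+(z)+(1-\alpha(z))\bar a^-(z)$ with $\alpha(z)\in(0,1)$ continuous.

\emph{The endpoints solve linear programs.} Let $g^\pm$ equal $\pm w$ on $\sE'$ and $-M$ elsewhere. We claim that, for large $M$,
\begin{equation}\label{sharp}
g^\pm\cdot(\bar a^\pm-a)\ge c\,|\bar a^\pm-a|\qquad\text{for all }a\in\mathcal P(z).
\end{equation}
Let $e$ be the total mass of $a$ outside $\sE'$. Using the fundamental cycles of a spanning tree of $\sE'$, write $a-\bar a^+=tw+w'$ with $|w'|\le Ce$. The vector $\bar a^+$ vanishes on an edge where $w=-1$, so $t\le Ce$. Hence
\[
g^+\cdot(\bar a^+-a)\ge-t|w|^2+(M-C)e\ge c(|t|+e)
\]
for large $M$. The other sign is symmetric.

\emph{The FTSP's nearly solve them.} Take $c_{ji}=Kg^+_{ij}$ and $c_{ij}=Kg^-_{ij}$. We use the standard drift-plus-penalty argument \cite{N10}. In the stationary FTSP with sign $+$ and rates $\rho=\varrho(z)$, let $\bar x_i\equiv x_i-\sum_{i'}Q_{i'}/r_\sI$, and let $\iota(j)$ be the class that pool $j$ selects. Adding or removing a class-$i$ customer changes $\Phi$ by $\pm2\bar x_i+O(1)$, uniformly in $K$. Stationarity of $\Phi$ gives
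\[
\sum_i\rho_iE\bar x_i=\sum_j\rho_jE\bar x_{\iota(j)}+O(1).
\]
Since $\iota(j)$ maximizes $\bar x_i+Kg^+_{ij}$,
\[
\sum_j\rho_jE\bar x_{\iota(j)}+Kg^+\cdot a^+(\rho)\ \ge\ \sum_{i,j}\bar a^+_{ij}\big(E\bar x_i+Kg^+_{ij}\big)=\sum_i\rho_iE\bar x_i+Kg^+\cdot\bar a^+ .
\]
So $g^+\cdot(\bar a^+-a^+(\rho))\le C/K$, and likewise for the other sign. By \eqref{sharp}, $a^\pm(\varrho(z))\to\bar a^\pm(z)$ uniformly on $\mathcal B$ as $K\to\infty$.

\emph{Conclusion.} Define $z^*>0$ by
\[
\mu z^*=\alpha(z)\,a^+(\varrho(z))+(1-\alpha(z))\,a^-(\varrho(z)).
\]
Let $\mathcal T_K(z)$ be the arrival rates and staffing levels that $z^*$ determines through condition (1) of Assumption \ref{asReg}. Then $\rho(z^*)=\varrho(z)$, so condition (2) holds with $\alpha=\alpha(z)$. Condition (3) holds for large $K$, because $F^+(z^*)=(1-\alpha)(a^+-a^-)$ and $\mu\cdot(\bar a^+-\bar a^-)>0$.

The map $\mathcal T_K$ is continuous by Lemma \ref{lmFTSP}, and it converges uniformly to $\mathcal T$ on $\mathcal B$. Fix a large $K$. For every $u$ near the image under $\mathcal T$ of the center of $\mathcal B$, the map $z\mapsto z+\mathcal T^{-1}(u-\mathcal T_K(z))$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, so $u\in\mathcal T_K(\mathcal B)$. \qed

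\subsection{Proof of Theorem \ref{thX}.}

\emph{Step One: the constants.} Let $D\equiv Q_1-Q_2$. Let $g(D)=D^2$ for $|D|\le d+1$, continued linearly in $|D|$ with slope $2d+1$. For the FTSP with sign $+$, class rates $\lambda/2$ and pool rates $s/2$,
\begin{equation}\label{Gg}
\sG^+g=\lambda+s-\big(\lambda+(2d+2)s\big)1_{\{|D|>d\}} .
\end{equation}
Call a pairing \emph{shared} if its class and pool differ. Shared pairings occur at rate $(s/2)1_{\{|D|>d\}}$. By \eqref{Gg} their mean rate is
\[
\phi(s)=\frac{s(\lambda+s)}{2(\lambda+(2d+2)s)},\qquad\text{so that}\quad \phi(\lambda)=p\lambda,\quad \phi'(\lambda)=p(p+\tfrac12).
\]
For the sign $-$ the rate is $\lambda/2$, because the choice of pool does not depend on the class. Thus
\[
\mu\cdot a^+=\nu_1s-(\nu_1-\nu_2)\phi(s),\qquad \mu\cdot a^-=\lambda(\nu_1+\nu_2)/2 .
\]
Take $z^*_{11}=z^*_{22}=\lambda(1-x)/(2\nu_1)$ and $z^*_{12}=z^*_{21}=\lambda x/(2\nu_2)$. By symmetry, condition (2) reduces to $x=\alpha p+(1-\alpha)/2$. The stated $b^\pm$ follow. The vector $\xi$ has diagonal entries $1/(2(\nu_1-\nu_2))$ and opposite off-diagonal entries. Moving along $\xi$ increases $s$ at unit rate, and $\mu\cdot(\mu\xi)=\nu_1+\nu_2$. This gives $\gamma^\pm$, and in particular $\kappa>0$.

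We now prove tightness in steady state; there is no localization in what follows. Start the chain empty, and let
\[
\bE\varphi\equiv\limsup_{t\to\infty}\frac1t\int_0^tE\varphi(s)\,ds .
\]
If $f\ge0$ has polynomial growth and $\varphi_1\le-\sA f+\varphi_2$, Dynkin's formula gives $\bE\varphi_1\le\bE\varphi_2$. Note that $|V|\le Cn$, that the total transition rate is at most $Cn$, and that $Q_1+Q_2=Y^+$ and $I_1+I_2=Y^-$.

\emph{Step Two: asymmetries.} Here $\Delta=|D|+|I_1-I_2|$, and at most one of the two terms is nonzero. If $|D|>d$, the drift of $|D|$ is $-(S_1+S_2)\le-2\nu_2n$. If $I_1\ne I_2$, the drift of $|I_1-I_2|$ is at most $n(\nu_1-\lambda)$. This is negative, because $x<1/2$ gives $\lambda>4\nu_1\nu_2/(\nu_1+\nu_2)>\nu_1$. Hence $\sA e^{\delta\Delta}\le n(C-ce^{\delta\Delta})$ for small $\delta>0$, and $\sup_tEe^{\delta\Delta(t)}\le C$.

Let $B$ be the number of class-1 customers in the system minus the number of class-2 customers. Then
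\[
B=2(Z_{12}-Z_{21})+O(\Delta),\qquad \sA B=-\tfrac12(\nu_1+\nu_2)B+O(\Delta).
\]
So $\sA B^2\le-cB^2+C(n+\Delta^2)$, and $\bE B^2\le Cn$. Also $S_1-S_2=O(|B|+\Delta)$.

\emph{Step Three: the time at each level.} For $\psi$ in \eqref{psi}, the function $|V|\psi(Y-l,V)$ is Lipschitz in $V$ with constant $1$, because $u(1-\zeta)\zeta^{u-1}\le1$ for integers $u\ge1$. By \eqref{harm}, the generator applied to it is $-V^21_{\{Y=l\}}+O(n)$. Thus
\begin{equation}\label{level}
\bE\big[V^21_{\{Y=l\}}\big]\le Cn\qquad\text{for all }l .
\end{equation}

\emph{Step Four: the shortfall.} With $Z_s\equiv Z_{12}+Z_{21}$, we have
\[
V=n(\lambda-2\nu_1)+\nu_1Y^-+(\nu_1-\nu_2)Z_s ,
\]
and $\sA Z_s$ is the rate of shared pairings minus $\nu_2Z_s$. In this subsection let
\[
\tV\equiv V+\tfrac12p(\nu_1-\nu_2)g(D),\qquad P(Y)\equiv b^+Y^++b^-Y^-+\frac{\nu_1\nu_2(Y^-)^2}{2n}.
\]
Then $\tV=V+O(\Delta)$, and $\tV$ has bounded jumps. Let $P'$ be the left derivative of $P$. It has the sign $\sigma$ and satisfies $c\le|P'|\le C$. We claim that
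\begin{equation}\label{AVX}
\sA\tV=-nP'(Y)-\gamma V+O(|B|+\Delta)+O(n)1_{\{0\le Y\le\Delta\}},
\end{equation}
where $\gamma\in[\nu_2,\nu_1+\nu_2]$ depends on the state.

To see this, recall that $\nu_2(2\nu_1-\lambda)=\lambda(\nu_1-\nu_2)x$. If $Y\le-1$, shared pairings have rate $n\lambda/2$ and $\sA Y^-=-V$, which gives \eqref{AVX} with $\gamma=\nu_1+\nu_2$. If both queues are nonempty, then by \eqref{Gg} the rate of shared pairings plus $\frac12p\,\sA g$ equals
\[
pn\lambda-\tfrac12p\,V\big(1+1_{\{|D|>d\}}\big)+O(|S_1-S_2|),
\]
which gives \eqref{AVX} with $\gamma=\nu_2+\frac12p(\nu_1-\nu_2)(1+1_{\{|D|>d\}})$. In all other states $0\le Y\le\Delta$.

Let $\mathcal H\equiv\tV^2/(2n)+P(Y)$. Since $\sA P(Y)=VP'(Y)+O(1)+O(n)1_{\{Y=0\}}$,
\[
\sA\mathcal H\le-\nu_2V^2/n+Cn1_{\{Y=0\}}+C|V|1_{\{0\le Y\le\Delta\}}+C(1+\Delta)(1+\Delta+|B|).
\]
The jumps of $\mathcal H$ are $O(1+\Delta)$. Let $\Psi(h)\equiv\sqrt{n+h^2}$, so that $0\le\Psi'(h)\le1\wedge(h/\sqrt n)$ and $\Psi''\le n^{-1/2}$. Applying the generator to $\Psi(\mathcal H)$ and using Step Two,
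\begin{equation}\label{Psi}
\frac{\nu_2}{n}\bE\big[\Psi'(\mathcal H)V^2\big]\le C\sqrt n+Cn\bE\big[\Psi'(\mathcal H)1_{\{Y=0\}}\big]+C\bE\big[\Psi'(\mathcal H)|V|1_{\{0\le Y\le\Delta\}}\big].
\end{equation}
At $Y=0$ we have $n\Psi'(\mathcal H)\le V^2/(2\sqrt n)$, so the second term is $O(\sqrt n)$ by \eqref{level}. We split the third term into three parts.
\begin{itemize}
\item The part with $\Delta>\log^2n$ is $o(1)$, by Step Two.
\item The part with $\Delta\le\log^2n$ and $|V|>n^{2/3}$ is $O(n^{1/3}\log^2n)$, by \eqref{level}.
\item On the rest, $\mathcal H\le Cn^{1/3}$, so that $\Psi'(\mathcal H)|V|\le C\sqrt n$.
\end{itemize}
Thus the right side of \eqref{Psi} is $O(\sqrt n)$. Since $\Psi'(\mathcal H)\ge1/\sqrt2$ when $|V|\ge2n^{3/4}$ and $\Delta\le\log^2n$, we obtain
\begin{equation}\label{V2}
\bE V^2\le Cn^{3/2}.
\end{equation}

\emph{Step Five: the excess.} For $K\ge1$ let $f\equiv\tV\arctan(Y/(K\sqrt n))$. Its expectation is bounded in time. By \eqref{AVX}, with constants independent of $K$,
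\[
\sA f\le-cn\Big|\arctan\frac{Y}{K\sqrt n}\Big|+\frac{V^2}{K\sqrt n}+C\big(|V|+|B|+\sqrt n(1+\Delta)\big).
\]
By \eqref{V2} and Step Two,
\[
\bE1_{\{|Y|>K\sqrt n\}}\le C/K+Cn^{-1/4}.
\]
The set $\{|Y|\le K\sqrt n\}$ is finite, and every state leads to the empty state. So for large $n$ the chain is positive recurrent on its unique closed class, and the bounds above hold for the stationary distribution.

\emph{Step Six: the limit.} In steady state $H^n$ and $\Delta^n$ are now tight. The vector $\Xi$ is a linear function of $I_1$, $I_2$ and $Z_{12}-Z_{21}$, because $\mu\cdot\Xi=0$, its pool marginals are $-I_j$, and $\Xi_{12}-\Xi_{21}=Z_{12}-Z_{21}$. So $\Xi^n/\sqrt n$ is tight too. Theorem \ref{thMain} therefore applies to the stationary processes along subsequences.

Each limit $X$ is a stationary solution of \eqref{CIR}. Since $\kappa>0$, its marginal law is gamma with shape $3/4$ and scale $2\lambda\beta/\kappa$. By stationarity and \eqref{AP},
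\[
Ef(\hY^n(0),\hV^n(0),\sigma^n(0))=E\int_0^1f(\hY^n,\hV^n,\sigma^n)\,ds\to E\,\Pi_{H(0)}(f).
\]
The limit law of $\hY^n$ has no atom at $0$, and Poisson arrivals see time averages. Hence the delay probability $P(Y^n\ge0)$ converges to $\alpha$. \qed

\section{Conclusion and Further Research.}

We have shown that cycles create a many-server regime in which the network finds critical load by itself (Theorem \ref{thMain}). The regime occupies an open set of loads for generic rates on any graph with a cycle (Theorem \ref{thGeneric}), and it describes the steady state of the symmetric X model (Theorem \ref{thX}). Theorem \ref{thGeneric} also gives a common explanation for the three conditions of \cite{GW09}: each makes the rates additive, so that flow around a cycle cannot change the capacity.

\emph{Further Research.} Three questions remain open. First, we have treated feedback of one sign. If $\mu\cdot F^+(z^*)<0$, we expect two stable operating points, as in \cite{SAKL16}. Second, at the boundary of the regime $b^+$ or $b^-$ vanishes, and a different scaling is needed. Third, for general networks Theorem \ref{thMain} concerns finite horizons. A steady-state version requires stability of the motion transverse to $\xi$, and in view of \cite{SY13} that cannot be taken for granted.

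\end{document}
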